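# A short proof of the Kuperberg–Kuperberg theorem on minimal sets of foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. and K. Kuperberg proved that every real analytic or piecewise-linear foliation can be modified, in its category, so that all minimal sets have codimension one. We give a simpler proof. A single plug, built from a map of the plane, serves both categories and every codimension at least two. Its construction needs no surgery on a 3-manifold and no analytic attaching maps. One short lemma controls its leaves.

## 1. Introduction

Manifolds are Hausdorff and paracompact, and we treat one component at a time. A set is *saturated* if it is a union of leaves. A *minimal set* is minimal among nonempty compact saturated sets. Analytic means real analytic.

**Theorem** ([KK, Theorem 1]). *Let $\mathcal F$ be an analytic (resp. PL) foliation of an $n$-manifold $M$, of dimension $k\ge1$ and codimension $q\ge 1$. Then $\mathcal F$ can be modified to an analytic (resp. PL) foliation $\mathcal F'$ of $M$ all of whose minimal sets have dimension $n-1$. If $q\ge2$, the closure of every leaf of $\mathcal F'$ contains a minimal set.*

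As in [KK], the modification takes place in a locally finite family of disjoint compact regions. For $q\geq 2$ it inserts plugs in foliation charts, and for $q=1$ it takes place near a closed transversal. Outside these regions, a homeomorphism $\varphi$ of $M$ is an analytic (resp. PL) isomorphism from $\mathcal F$ to $\mathcal F'$. In the PL case $\varphi$ is the identity. In the analytic case, where analytic continuation forbids this, $\varphi$ is a $C^1$ diffeomorphism arbitrarily close to the identity.

**Corollary** ([KK, Theorem 2]). *The 3-sphere has an analytic flow all of whose limit sets are 2-dimensional.*

### Previous work

Wilson [Wi] introduced plugs and the mirror construction, and obtained flows whose minimal sets have codimension two. Schweitzer [Sc] and Harrison [Ha] found $C^1$ and $C^2$ counterexamples to the Seifert conjecture. K. Kuperberg [K] found a smooth one by inserting Wilson's plug into itself. Thurston observed that her construction can be made analytic.

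Ghys [Gh], Matsumoto [Ma] and Hurder–Rechtman [HR1] gave further treatments of the 3-dimensional plug. Matsumoto showed that it traps an open set. Two-dimensional minimal sets appear in [Gh], [KK] and [HR1]. The only earlier proof of the full theorem that I know is in [KK]. See [HR2] for a survey.

### What is new

The theorem is not new, and the mechanism is still K. Kuperberg's self-insertion with her radius inequality. The proof is simpler in four ways.

1. **No surgery on a 3-manifold.** Earlier constructions cut notches in a manifold with corners and glue other parts of it into them. The result must then be checked to be an untwisted, attachable plug. Here we only identify open subsets of an annulus, obtaining a surface $B$. The plug is by definition a foliation of $B\times\mathbb R$.
2. **No analytic attaching maps.** By Lemma 1, a smooth foliation that is transversely analytic is enough. So cutoff functions are allowed.
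3. **One construction.** In [KK] there are separate self-insertions for dimension three, for higher dimensions and for the PL case. Here the two categories differ in the choice of a planar map and a function (Lemma 2). Higher codimension comes from lifting leaves to a product with a torus.
4. **One dynamical lemma.** Lemma 3 replaces the theory of matched transitions and stacks, the aperiodicity theorem, and the separate results on finite leaves and trapping.

Several other ideas are borrowed. Surfaces with overpasses and products with spheres come from [Sc], and the trapping argument is Matsumoto's. From [KK] come the segment of fixed points in the PL case and the use of a dense sequence of phases to obtain dimension two. Our ramp is their slanted suspension, viewed in coordinates where the background foliation is vertical. Lemma 1 adapts Whitney's chart-by-chart smoothing argument.

### Classical facts used

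* **(F1)** (Whitney, Morrey, Grauert; see [Hi, Ch. 2].) Analytic maps between analytic manifolds are dense among $C^1$ maps in the strong $C^1$ topology. Immersions, embeddings and diffeomorphisms form open sets in this topology.
* **(F2)** (Weyl, Kronecker; see [We].) A nonconstant real polynomial with irrational leading coefficient is equidistributed mod 1 on the positive integers. If $1,v_1,\dots,v_d$ are rationally independent, the multiples of $v$ are equidistributed in $\mathbb T^d=\mathbb R^d/\mathbb Z^d$.
* **(F3)** ([HW, Theorem IV.3].) A subset of an $n$-manifold with empty interior has dimension at most $n-1$.
* **(F4)** (See [CC, §3.3].) In a codimension-one foliation of a closed manifold, a noncompact leaf meets an embedded closed transversal. The transversal has a tubular neighbourhood fibred by discs lying in leaves.

## 2. Transverse analyticity is enough

A *transverse analytic structure* on a smooth foliation is a maximal family of smooth local submersions to $\mathbb R^q$ that define the foliation and differ locally by analytic diffeomorphisms. We call these submersions *distinguished*.

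**Lemma 1.** *Let $\mathcal G$ be a smooth foliation of an analytic manifold $M$, with a transverse analytic structure. Suppose the distinguished submersions are analytic on an open set $U$. Then there is a $C^1$ diffeomorphism $\varphi$ of $M$, analytic on $U$ and arbitrarily close to the identity, such that $\varphi(\mathcal G)$ is analytic.*

*Proof.* Call an analytic structure on an open subset of $M$ *adapted* if it is $C^1$-compatible with the given one and makes the distinguished submersions analytic. The given structure on $U$ is adapted.

Suppose an open set $O$ has an adapted structure. Let $(f,h):V\to\mathbb R^q\times\mathbb R^k$ be a smooth chart with $f$ distinguished. On $O\cap V$, use (F1) to approximate $h$ by a map $h'$ that is analytic for the adapted structure. Put $h'=h$ on $V\setminus O$. Take the error and its derivative small, and decaying fast at the frontier of $O$. Then $h'$ is $C^1$ on $V$, and $(f,h')$ is still an embedding. On $O\cap V$ this chart is analytic with invertible derivative. Adding it extends the adapted structure to $O\cup V$.

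Countably many such steps extend the structure from $U$ to $M$. For this new structure $\mathcal G$ is analytic. By (F1), the identity can be approximated by an analytic diffeomorphism $\varphi$ from the new structure to the old one. ∎

From now on, in the *PL case* all maps and foliations are PL. In the *analytic case* they are smooth, and we keep track of a transverse analytic structure.

## 3. A map of the plane

Use coordinates $(r,t)$ on $\mathbb R^2$. Let $T(r,t)=(r,t+8)$ and $Q=\{|t|<3\}$. Define a set $J$ and a function $\delta$ by

$$
\begin{array}{lll}
\text{analytic case:}& J=\{0\}, & \delta=r^2/8+10t^2;\\[2pt]
\text{PL case:}& J=[0,\tfrac14], & \delta=|r|/2+10\operatorname{dist}(t,J).
\end{array}
$$

In both cases $\delta\ge0$ is proper and vanishes exactly on $E=\{0\}\times J$. Also, $\delta<6$ implies $|t|<0.9$, and $r+\delta$ has positive slope in $r$ for $|r|\le3$.

**Lemma 2.** *There is a diffeomorphism (resp. PL homeomorphism) $g$ of $\mathbb R^2$ with the following properties.*

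* **(G1)** *It preserves $r$, fixes $E$ pointwise, and strictly increases $t$ elsewhere. It equals $T$ outside $[-1,1]\times[-17,17]$.*
* **(G2)** *For small $r\ne0$, every $g^2$-orbit in $\{r\}\times\mathbb R$ contains a point where $\delta\le|r|$.*
* **(G3)** *Let $x_j=g^{2j}(x_0)$, with $x_0$ on the negative $t$-axis. Let $p_j$ converge to a point of the negative $t$-axis, with $r(p_j)=\delta(x_j)$. Then the closure of the union of the $g^2$-orbits of the $p_j$ contains $\{0\}\times(0,\frac14)$.*
* **(G4)** *In the analytic case, $g$ and $r$ are analytic for some smoothly compatible analytic structure on $\mathbb R^2$ that is standard on $Q$. Moreover $g=T$ on the strips $-3<t+8m<-1$, for $m=1,2,\dots$*

*Proof. PL case.* Put
$$g(r,t)=\bigl(r,\ t+\min\{8,\ 8|r|+\tfrac12\operatorname{dist}(t,J)\}\bigr).$$
Then (G1) is clear. Fix $0<s<\frac14$. For small $r\neq 0$ we have $g^2(r,s)=(r,s+16|r|)$. So every $g^2$-orbit in $\{r\}\times\mathbb R$ has a point with $s\le t<s+16|r|$. This gives (G2) and (G3).

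*Analytic case.* Choose a smooth positive function $a_0$ that is 8-periodic in $t$ and equals $r^2+t^2$ on $Q\setminus(-1,1)^2$. By adjusting it over $3<t<5$ mod 8, arrange that $\int_0^8dt/a_0$ is an integer $c$ independent of $r$. This is possible because the integral over $[-3,3]$ is bounded in $r$.

Let $a=r^2+t^2$ on $Q$ and $a=a_0$ elsewhere. Let $\Phi$ be the flow of $a\,\partial_t$, and put $g=\Phi_c$. Then $g(p)=T(p)$ whenever the segment from $p$ to $T(p)$ misses $(-1,1)^2$. This gives (G1) and the last sentence of (G4).

The vector field is analytic on $Q$, and each orbit meets $Q$ in a nonempty connected set. Hence the charts $\Phi_{-\tau}:\Phi_\tau(Q)\to Q$ form a $\Phi$-invariant analytic atlas. This proves (G4).

For small $r\ne 0$, the flow takes time $\pi/(2|r|)>2c$ to cross $|t|\le|r|$. On that interval $\delta\le11r^2\le|r|$. This proves (G2).

For (G3), there is a constant $b$ such that $x_j=(0,-1/(2cj+b))$ for large $j$. So $r_j:=r(p_j)=10/(2cj+b)^2$. Fix $0<s<\frac14$. The flow time from $p_j$ to $(r_j,-1)$ converges as $j\to\infty$. The time from there to $(r_j,s)$ is
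$$\int_{-1}^s\frac{dt}{r_j^2+t^2}=\frac{\pi}{r_j}-1-\frac1s+o(1).$$
The total time is therefore $\frac\pi{10}(2cj+b)^2+\text{const}+o(1)$. Since $\pi$ is irrational, (F2) shows that it tends to $0$ modulo $2c$ along a subsequence. So points of the $g^2$-orbits of the $p_j$ converge to $(0,s)$. ∎

## 4. The plug

The *vertical* foliation of $Y\times\mathbb R$ has the upward oriented lines $\{y\}\times\mathbb R$ as leaves. A *plug over $Y$* is an oriented 1-dimensional foliation of $Y\times\mathbb R$ that is vertical outside a compact set and satisfies two conditions.

* **(P1)** The leaf coming from $-\infty$ along $\{y\}\times\mathbb R$ either goes to $+\infty$ along the same line, or has a relatively compact forward half. In the second case $y$ is called *trapped*.
* **(P2)** The set of trapped points has nonempty interior.

In the analytic case we also require a transverse analytic structure which, outside a compact set, is pulled back from an analytic structure on $Y$.

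**Proposition.** *There is a connected, noncompact, orientable surface $B$ with the following property. For every $d\ge0$ there is a plug over $B\times\mathbb T^d$ each of whose minimal sets contains a cell of dimension $d+2$.*

We construct the plug for $d=0$ here, and prove the Proposition in §5.

### 4.1. Wilson's plug from a ramp

Start with the vertical foliation of $\mathbb R\times(\mathbb R/8\mathbb Z)\times\mathbb R$, with coordinates $(r,\theta,z)$. Embed the plane as a helical *ramp* by
$$(r,t)\mapsto(r,\ t\bmod 8,\ t).$$
The first return map of the vertical foliation to the ramp is $T$.

There is an isotopy from the identity to $T^{-1}g$, supported in $[-1,1]\times[-17,17]$ and stationary near its ends. Use linear interpolation in the analytic case and the Alexander trick in the PL case. In the layer of height 1 above the ramp, replace the vertical segments by the tracks of this isotopy. The first return map is now $g$. The foliation is still vertical outside $\{|r|\le1,\ |z|\le18\}$.

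Keep the half $z\le20$. Put its mirror image, with the orientation of the leaves reversed, in $z\ge20$. Restrict to $|r|<3$ and pass to the double cover in $\theta$. This gives a foliation $\mathcal W$ of $A\times\mathbb R$, where
$$A=(-3,3)\times\mathbb R/16\mathbb Z.$$

Let $P=A\times[-20,60]$. For $y\in A$, let $y^-$ and $y^+$ be the bottom and top points of $P$ over $y$. Let $\ell(y)$ be the leaf of $\mathcal W|_P$ starting at $y^-$. Outside the layers, $r$ is constant on each leaf. We call this value the *radius* of the leaf.

For $i=0,1$, use coordinates $(r,t)=(r,\theta-8i)$ on the strip $|\theta-8i|<1$ of $A$. This defines $\delta$ on both strips. Put
$$D_i=\{|\theta-8i|<1,\ r+\delta<3\}\subset A,\qquad D=D_0\cup D_1,$$
$$I_0=[-5,-3],\qquad I_1=[43,45].$$
The box $D_i\times I_i$ lies in the gap between two consecutive layers, so $\mathcal W$ is vertical near it. For $x\in D_i$ we call the leaf segment $\{x\}\times I_i$ the *door* $x$. It is a *lower* door if $i=0$.

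In the double cover the ramp has two lifts, which a leaf meets alternately. The lower door $(r,t)$ lies just below the point $(r,t)$ of one lift. The upper doors are the mirror images of the corresponding segments below the other lift. From one ramp point to the next, $\theta$ changes by the change in $t$ minus 8. By (G1), each half-orbit of $g$ either tends to infinity or converges to a point of $E$, and the latter requires $r=0$. These remarks and the mirror symmetry give three facts about $\mathcal W|_P$.

* **(W1)** Every leaf of nonzero radius is an arc $\ell(y)$ from $y^-$ to $y^+$. It passes finitely many doors, and $\int_{\ell(y)}d\theta=0$.
* **(W2)** A forward half-leaf that never reaches the top of $P$ passes an infinite sequence of doors $x_j$ with $\delta(x_j)\to0$. A door with $\delta=0$ lies on a closed leaf that has no other door.
* **(W3)** Let $y=(r,\theta)$ with $-8\le\theta<8$. The lower doors on $\ell(y)$ are the points of the $g^2$-orbit of $(r,\theta-32)$ that lie in $D_0$. Between doors $(r,t)$ and $(r,t')=g^{2m}(r,t)$ we have $\int d\theta=t'-t-16m$. If $r=0$, the orbit increases to the origin, and $\ell(y)$ stays in the lower half forever.

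In the analytic case, (G4) gives the lower half a transverse analytic structure, since its return map is $g$. Extend the structure by reflection. It is then the same above $P$ as below $P$. Moreover:

* **(W4)** The submersion $(r,\theta)$ is distinguished near the doors. Over the strips $-3<\theta-8i<-1$, it is also distinguished at and beyond the top and bottom of $P$.

Indeed, by (G4), the holonomy from these places to the part $Q$ of the ramp, or to its mirror image, preserves $(r,\theta)$.

### 4.2. Self-insertion

Define $u:D\to A$ by
$$u(r,\theta)=(r+\delta,\ \theta-2).$$
This is an orientation-preserving analytic (resp. PL) open embedding. It raises $r$ by $\delta\ge0$, which is the radius inequality.

On $D$ we have $\delta<6$, so $|t|<0.9$. It follows that $D_0,D_1,u(D_0),u(D_1)$ lie over four disjoint closed $\theta$-intervals. It also follows that $r\circ u\to3$ at the frontier of $D$ in $A$, so the graph of $u$ is closed in $A\times A$. Therefore
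$$B=A/\bigl(x\sim u(x)\bigr)$$
is a Hausdorff surface. It is connected and orientable. It is noncompact because the open segment $\theta=4$ is a closed subset. Let $\rho:A\to B$ be the quotient map. The form $d\theta$ descends to $B$.

Next we adjust heights. Apply to $\mathcal W$, $P$ and the points $y^\pm$ an automorphism $(r,\theta,z)\mapsto(r,\theta,h_\theta(z))$, and keep the same names. Choose $h_\theta$ increasing, equal to the identity over $D$, and mapping $[-20,60]$ onto $I_i$ over $u(D_i)$. In $B\times\mathbb R$, the bottom and top of the door $x$ now coincide with $u(x)^-$ and $u(x)^+$.

Define a foliation $\mathcal K$ of $B\times\mathbb R$ as follows.

* Over $\rho(D_i)\cong D_i$, take $\mathcal W$, but in the box $D_i\times I_i$ replace it by $(u\times\mathrm{id})^*\mathcal W$. Both are vertical near the ends of $I_i$.
* Over the rest of $B$, where $\rho$ is one-to-one, take $\mathcal W$.

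To see that these fit together, let $C=\{|r|\le1\}\subset A$. Let $V$ be the set of points of $A$ that are not identified with any other point lying in $C$. It is open, because $C$ is compact and the graph of $u$ is closed. The open sets $\rho(V)$ and $\rho(D)$ cover $B$. Over $V$, the map $\rho\times\mathrm{id}$ carries $\mathcal W$ to $\mathcal K$, since the other sheet, if there is one, is vertical. So $\mathcal K$ is a foliation, and it is vertical outside a compact set.

In the analytic case, (W4) shows that $(r,\theta)$ is distinguished on all the vertical pieces just matched. Since $u$ is analytic, $\mathcal K$ inherits a transverse analytic structure. As for $\mathcal W$, it is the same far above and far below. Outside a compact set it is therefore pulled back from $B$.

## 5. The leaves of the plug

We also write $P$ for the image of $P$ in $B\times\mathbb R$. By construction, a $\mathcal K$-leaf in $P$ follows $\mathcal W$-leaves, subject to three rules.

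* At the bottom of a door $x$, it switches to $\ell(u(x))$.
* At $u(x)^+$, it switches to the top of the door $x$.
* At $y^+$ with $y\notin u(D)$, it leaves $P$ and rises vertically forever.

Each switch is followed by a vertical segment of length bounded below. So switches cannot accumulate on a compact arc of a leaf.

Call $u(x)$ a *successor* of $y$ if $x$ is a door on $\ell(y)$. Its radius is $r(y)+\delta(x)$. Call $y$ *bad* if it starts a chain of successors that is infinite or contains a point of radius $0$, possibly $y$ itself. Otherwise call $y$ *good*.

**Lemma 3.**

**(a)** *If $y$ is good, the $\mathcal K$-leaf from $y^-$ follows $\ell(y)$ to $y^+$, making a finite detour from the bottom to the top of each door. Along this arc $\int d\theta=0$.*

**(b)** *Points of positive radius are good. For some $\varepsilon>0$, points of radius in $(-\varepsilon,0]$ are bad.*

**(c)** *If $y$ is bad, the forward $\mathcal K$-leaf from $y^-$ stays in $P$.*

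**(d)** *Every forward half-leaf of $\mathcal K$ that stays in $P$ passes through ends of doors $x_j$ with $\delta(x_j)\to0$.*

*Proof.* (a) A good point has nonzero radius, has only good successors, and starts no infinite chain. By well-founded induction we may assume (a) for its successors. Then (a) for the point itself follows from (W1) and the rules.

(b) Along a chain starting at radius $r_0>0$, each step raises the radius by at least $\inf_{r\ge r_0}\delta>0$. Radii are less than 3, so the chain is finite. If $r(y)<0$ is small, (G2) and (W3) give a successor with radius in $[r(y),0]$. Repeating this shows that $y$ is bad.

(c), (d) By (a), a $\mathcal K$-leaf that follows a $\mathcal W$-leaf $\ell$ returns to $\ell$ after each door $x$ with $u(x)$ good. Ignoring these detours, one of three things happens.

1. It follows $\ell$ forever.
2. It reaches a door $x$ with $u(x)$ bad, and *ascends* to $\ell(u(x))$. The radius goes up by $\delta(x)$.
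3. It reaches the top end of $\ell$. If this end is $u(x)^+$, it *descends* to the $\mathcal W$-leaf through the door $x$, and the radius goes down by $\delta(x)$. Otherwise it leaves $P$.

If it starts at $y^-$ with $y$ bad, case 3 is impossible. Indeed, either $r(y)=0$ and $\ell(y)$ has no top end, or $y$ has a bad successor. So after a bad start, and in particular after an ascent, only cases 1 and 2 ever occur. This proves (c).

It also shows that a half-leaf staying in $P$ either ends in case 1, or makes infinitely many moves that are eventually all ascents or all descents. In the first event, (W2) gives (d). In the second, the radii are bounded and eventually monotone, so their increments $\pm\delta(x_j)$ tend to $0$. ∎

**Proof of the Proposition.** Choose $v\in\mathbb R^d$ with $1,v_1,\dots,v_d$ rationally independent. Foliate $B\times\mathbb T^d\times\mathbb R$ by the lifts of $\mathcal K$-leaves along which the torus coordinate $w$ satisfies
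$$dw=v\,d\theta.$$
Transverse coordinates are those of $\mathcal K$ together with local branches of $w-\theta v$. These branches differ by constants. So the lift is PL, or transversely analytic in the required way.

A $\mathcal K$-leaf coming from $-\infty$ enters $P$ at some $y^-$ with $y\notin u(D)$. By Lemma 3(a), if $y$ is good the leaf exits at $y^+$, with $w$ unchanged. By (c), if $y$ is bad the leaf is trapped. This gives (P1), and (b) gives (P2).

Let $\Lambda$ be a minimal set, and let $\Lambda_0$ be its projection to $B\times\mathbb R$. Then $\Lambda_0$ is compact and saturated, so it lies in $P$. By (d), it contains an end of a door $e$ with $\delta(e)=0$. By (W2), a $\mathcal K$-leaf leads from the top of $e$ to its bottom. So $\Lambda_0$ contains $y^-$, where $y=u(e)$ has radius $0$.

By (W3), the doors $x_j=(0,t_j)$ on $\ell(y)$ form a forward $g^2$-orbit increasing to the origin. The points $y_j=u(x_j)=(\delta(x_j),t_j-2)$ have positive radius, so they are good. Hence the $\mathcal K$-leaf from $y^-$ visits every door $x_j$ and, during its detours, every door on every $\ell(y_j)$.

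Apply (W3) and (G3) with $p_j=(\delta(x_j),t_j-34)$. We find that $\Lambda_0$ contains the bottoms of all the lower doors $(0,s)$ with $0<s<\frac14$. These form an arc transverse to $\mathcal K$. So $\Lambda_0$ contains a 2-cell.

Finally, $\Lambda$ contains a lift of the leaf from $y^-$. By (W3) and (a), this lift has $w=\text{const}+(t_j-16j)v$ at the door $x_j$. By (F2), $\Lambda$ contains the whole torus over the bottom of the lower door $(0,0)$. Every translate of $\Lambda$ by an element of $\mathbb T^d$ is thus a minimal set meeting $\Lambda$, and so equals $\Lambda$. Therefore $\Lambda=\Lambda_0\times\mathbb T^d$, which contains a $(d+2)$-cell. ∎

## 6. Proof of the Theorem

In the analytic case we construct a smooth, transversely analytic modification. Lemma 1, with $U$ the complement of the modified regions, then finishes the proof.

### Codimension $q\ge2$

**Step 1: disjoint boxes meeting every leaf.** Cover $M$ by a locally finite sequence of compact boxes $[-1,1]^q\times[-1,1]^k$, each inside a foliation chart. We choose finitely many transverse $q$-cubes for each box in turn.

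Each plaque of the current box meets the earlier cubes in a finite set. So some point of the plaque is the centre of a small cube, parallel to $\mathbb R^q$, that misses them. By compactness, finitely many such cubes have concentric half-size cubes meeting every plaque of the box. Make them disjoint by perturbing their $\mathbb R^k$-coordinates.

If the cubes are small enough, the whole family is locally finite. Thicken it to a locally finite family of disjoint foliated boxes $\Delta_i\times[-1,1]^k$. Every leaf contains a plaque over one of the half-size cubes $\frac12\Delta_i$.

**Step 2: insertion.** Take the plug of the Proposition with $d=q-2$. After rescaling $z$, it is vertical outside a compact subset of the interior of $Y\times[-1,1]$. Here $Y=B_0\times\mathbb T^d$, and $B_0\subset B$ is a compact connected orientable surface with nonempty boundary.

Such a surface is a disc with untwisted bands. Lay the bands in the plane, with overpasses where they cross. This embeds $B_0$ in $\mathbb R^2\times\mathbb R$ so that the projection to $\mathbb R^2$ is an immersion. Also, $\mathbb R^2\times\mathbb T^d$ embeds in $\mathbb R^q$, by repeated use of $\mathbb R\times S^1\subset\mathbb R^2$. We obtain an embedding
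$$(\iota,\eta):Y\to\mathbb R^q\times\mathbb R$$
with $\iota$ an immersion. In the analytic case, (F1) lets us take $\iota$ analytic for the analytic structure on the base of the plug.

By (P2), the image under $\iota$ of the trapped set contains a cube. Choose analytic (resp. PL) open embeddings $e_i:\mathbb R^q\to\operatorname{int}\Delta_i$ that stretch this cube over $\frac12\Delta_i$.

Let $\Sigma=S^{k-1}$ if $k\ge2$, and let $\Sigma$ be a point if $k=1$. Choose an open embedding $\kappa:\mathbb R\times\Sigma\to(-1,1)^k$. For small $\lambda>0$, the map
$$(y,z,\sigma)\mapsto\bigl(e_i\iota(y),\ \kappa(\eta(y)+\lambda z,\sigma)\bigr)$$
embeds $Y\times[-1,1]\times\Sigma$ as a region $N_i$ in the $i$-th box.

The leaves of $\mathcal F|_{N_i}$ are the sets $\{y\}\times[-1,1]\times\Sigma$. Replace them by the products of the plug's leaves with $\Sigma$. Nothing changes near $\partial N_i$, including the transverse analytic structure. Call the resulting foliation $\mathcal F'$.

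**Step 3: the minimal sets.** We claim that every leaf $L$ of $\mathcal F'$ contains a set $\gamma\times\Sigma\subset N_i$, where $\gamma$ is a half-leaf of the plug that stays in $Y\times[-1,1]$.

Suppose not. By (P1), every piece of $L$ in every $N_i$ is then the product of $\Sigma$ with an arc from $(y,-1)$ to $(y,1)$, where $y$ is not trapped. Replace each such piece by $\{y\}\times[-1,1]\times\Sigma$. This does not change $L$ near $\partial N_i$, so it produces a nonempty $\mathcal F$-saturated set. That set meets the regions $N_i$ only over untrapped points. But by Steps 1 and 2, every leaf of $\mathcal F$ meets some $N_i$ over a trapped point. This contradiction proves the claim.

The limit set of $\gamma$ contains a minimal set $\Lambda$ of the plug. So $\overline L$ contains $\Lambda\times\Sigma$, which is a minimal set of $\mathcal F'$. In particular, every minimal set of $\mathcal F'$ has this form. By the Proposition, it contains a cell of dimension $q+k-1=n-1$.

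The frontier of a minimal set is compact and saturated. So a minimal set with an interior point has empty frontier and is all of $M$. Since $\Lambda\times\Sigma\ne M$, it has empty interior. By (F3), its dimension is exactly $n-1$.

### Codimension $q=1$

Every minimal set contains a leaf. By the last paragraph, it has dimension $n-1$ unless it is all of $M$. So there is nothing to do unless $M$ is closed and all leaves are dense. In that case it suffices to create a compact leaf, which we do by a form of Reeb's turbulization.

By (F4), take a closed transversal $S$ and its tubular neighbourhood. A fibrewise collar of the boundary of this neighbourhood fibres over $S\times[-1,1]$, with fibre $S^{k-1}$. On the collar, $\mathcal F$ is the pullback of the vertical foliation.

Carry out §4.1 with the line $r=0$ in place of the plane, and rescale $z$. This gives a foliation of $S^1\times[-1,1]$ that is vertical near the boundary and has a closed leaf. In the analytic case it induces the same analytic structure on both boundary circles, and (F1) identifies this circle analytically with $S$. Pull this foliation back to the collar in place of the vertical one. The result has a compact leaf. ∎

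## 7. Limit sets on the 3-sphere

This section proves the Corollary and is not needed for the Theorem.

Apply §6 to the Hopf foliation, inserting the plugs compatibly with its orientation. The result is tangent to a nowhere zero analytic vector field. Every limit set contains a minimal set, so it has dimension at least 2. By (F3), it remains to show that limit sets have empty interior.

Every Hopf circle meets some $N_i$ over a trapped point. By (P1), every half-orbit of the new flow therefore stays eventually in one plug. Suppose a limit set has nonempty interior $O$. We may regard $O$ as a relatively compact, open, $\mathcal K$-saturated set. By Baire's theorem, $O$ contains a leaf $\gamma$ all of whose forward halves are dense in $O$.

Let $G\subset D$ be the open set of doors with an end in $O$. It is nonempty by Lemma 3(d). In the proof of that lemma, the radii of the $\mathcal W$-leaves followed by $\gamma$ tend to $0$ or end at $0$, and detours never go below the radius at which they start. Hence $r\ge0$ on $G$. Since $G$ is open, $r>0$ on $G$.

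A door $x\in G$ therefore lies on some $\ell(y)$ with $y$ good. Leaves in $O$ do not come from $-\infty$, so $y=u(p(x))$ for a door $p(x)\in G$. The map $p:G\to G$ is continuous. Since $r(x)=r(p(x))+\delta(p(x))$, we have
$$\delta(p^m(x))\to0\quad\text{as }m\to\infty. \tag{$*$}$$
The $\mathcal K$-leaf through the ends of $x$ is the increasing union of the detours at the doors $p^m(x)$. So any two doors $x,x'\in G$ on one leaf satisfy $p^i(x)=p^j(x')$ for some $i,j$.

Let $\nu(x)=\int d\theta$ along $\ell(y)$, from $y^-$ to the door $x$. On a component of $G$, each of $x$ and $y$ stays in a $\theta$-interval of length less than 2. So $\nu$ varies there by less than 4. On the other hand, (W3) and its mirror image show that $|\nu(x)|\to\infty$ as $x$ approaches the fixed point of $g$. They also show that $\nu$ differs by more than 14 at any two doors of the same $D_i$ on one $\mathcal W$-leaf. Hence, on each component of $G$, the function $\delta$ is bounded away from zero and $p$ is injective.

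By density, $\gamma$ visits two distinct doors $x,x'$ in one component. Write $p^i(x)=p^j(x')$. Since $p$ maps components injectively into components, $i\ne j$. Then $p^{|i-j|}$ maps the component containing $p^i(x)$ into itself, contradicting $(*)$. ∎
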